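\documentclass{siamltex}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A sharp stability criterion for splay states in finite pulse-coupled networks of excitable neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the stability of splay states in fully coupled networks of $N$ excitable quadratic integrate-and-fire neurons. The size $N$ is arbitrary, and the excitatory pulse may be any nonincreasing function with an exponential tail. This includes exponential pulses and step pulses with any number of overlaps. A splay state whose firing rate decreases with the coupling is unstable. If the rate increases with the coupling then, apart from an explicit resonance, $N-3$ Floquet multipliers of the event-driven map are roots of unity and all the others lie strictly inside the unit circle. The state is then Lyapunov stable, and every nearby solution converges exponentially to a periodic orbit in an $(N-3)$-parameter family. For step pulses and $N\ge3$ we prove that the splay states form exactly two branches joined at one fold. The whole fast branch, resonances included, is stable, and the whole slow branch is unstable. This answers three of the four questions left open in [{\it Dipoppa, Krupa, Torcini, and Gutkin, SIAM J. Appl. Dyn. Syst., 11 (2012), pp.~864--894}].
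\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{STABILITY OF SPLAY STATES}{STABILITY OF SPLAY STATES}

\section{Introduction}
Asynchronous firing is well understood in infinitely large networks, where it is a stationary solution of a mean-field equation \cite{abbott,hansel}. Much less is known when the number of neurons is finite. This is true even for the simplest asynchronous solution, the {\it splay state}, in which $N$ identical neurons fire in turn at equal intervals.

The linear stability of splay states in finite pulse-coupled networks has been studied by perturbing the firing times \cite{vvres,bressloff} and by linearizing event-driven maps \cite{zillmer,calamai}. For general one-dimensional neurons, the analytical results of Olmi, Politi, and Torcini \cite{olmi12,olmi14} are expansions in $1/N$ or in the coupling strength. The quadratic integrate-and-fire (QIF) neuron is special, because it falls under the theory of Watanabe and Strogatz \cite{watanabe}. The potentials evolve by a common M\"obius transformation, and their cross-ratios are conserved \cite{goebel,marvel}. This structure has been applied to neuronal networks in \cite{laing,pietras}. For smooth systems of phase oscillators, Ronge, Zaks, and Pereira \cite{ronge} used it to construct attracting manifolds filled with periodic orbits. The conservation laws explain why many directions are neutral, but they do not decide whether the remaining ones are stable.

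The work closest to ours is that of Dipoppa, Krupa, Torcini, and Gutkin \cite{dktg}. They considered excitable QIF neurons coupled by step pulses, as a model of self-sustained cortical activity, and derived an exact event-driven map and its characteristic polynomial. For non-overlapping pulses they showed that a splay state has at least $N-2$ neutral directions, {\it assuming} that it is Lyapunov stable. Numerically they found at most two splay states, one of them marginally stable and surrounded by periodic orbits. They asked for a proof that some splay state is Lyapunov stable, for an extension to overlapping pulses, for an explanation of the periodicity of the neighboring states, and for a description of the separatrices.

In this paper we answer the first three questions, and we do so for all nonincreasing pulses with an exponential tail. No limit of large size, weak coupling, or short pulses is taken. Stability turns out to be decided by one sign, the slope of the firing rate as a function of the coupling. It is not surprising that this sign detects a real multiplier larger than one. The main point is that no other instability can occur: on a rising branch, no multiplier leaves the unit disc, for any size and any pulse in our class.

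We use the classical linearization of the Riccati equation, the method of perturbed firing times, and the conserved cross-ratios mentioned above. The new ingredients are a characteristic function with nonnegative feedback coefficients, an inequality that locates all its zeros, and a convexity identity that counts the splay states.

The model and the results are presented in \S\ref{s:model}. In \S\ref{s:map} the dynamics is written as a recursion for the interspike intervals, and in \S\ref{s:lin} the Floquet multipliers are located. The branches of splay states for step pulses are determined in \S\ref{s:step}. Nonlinear stability and the nearby periodic solutions are treated in \S\ref{s:family}, and \S\ref{s:concl} discusses what remains open. Three appendices contain the longer estimates.

\section{Model and Dynamical Regimes}\label{s:model}
We measure time in units of the membrane time constant $\tau$ and consider $N\ge2$ neurons obeying
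\begin{equation}\label{qif}
\dot v_i=v_i^2-1+I(t),\qquad I(t)=J\sum_n h(t-t_n),\qquad J>0 .
\end{equation}
A neuron fires when $v_i$ reaches $+\infty$ and is then reset to $-\infty$. The $t_n$ are the spike times of the whole network, and $T_n=t_n-t_{n-1}$ are the {\it network interspike intervals} (NISIs). Below, $K$ denotes positive constants that may change from line to line.

The pulse $h$ vanishes for $t<0$. On $[0,\infty)$ it is right-continuous and nonincreasing, with $h(0)=1$ and $0\le h(t)\le Ke^{-\lambda t}$ for some $\lambda>0$. Thus
\[
h(t)=\mu\big((t,\infty)\big)\quad(t\ge0),\qquad dh=\delta_0-\mu ,
\]
for a probability measure $\mu$ on $(0,\infty)$. The step pulse of duration $T_s$ studied in \cite{dktg} has $\mu=\delta_{T_s}$.

In a splay state $T_n\equiv T$, and each neuron fires at the rate $\nu=1/(NT)$. We call the state {\it resonant} if $\mu$ is concentrated on multiples of $NT$. For step pulses this means that $T_s$ is a multiple of $NT$. For exponential pulses it never happens.

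An initial condition is a history $(t_n)_{n\le0}$ whose last $N$ spikes belong to different neurons. It determines the current and, through the resets, all the potentials. Its distance from a splay state is
\[
\delta=\sup_{n\le0}|T_n-T| .
\]
The splay state is {\it Lyapunov stable} if, for small $\delta$, the network fires forever and $\sup_n|T_n-T|\to0$ as $\delta\to0$. One may also perturb the potentials independently of the history, as in \cite{dktg}. This gives the same notion of stability, since after $N-1$ further spikes every neuron has been reset and the state is of the above type. The {\it Floquet multipliers} are the numbers $z$ for which the linearized dynamics has a solution $\delta T_n=z^n$. Time translation, which gives one more neutral direction of the flow, is not counted.

\begin{theorem}\label{t:main}
Let $N\ge2$ and let $h$ be as above.
\begin{enumerate}
\item[(i)] For each $T>0$ there is exactly one coupling $J=J(T)$ for which a splay state with NISI $T$ exists. The function $J(T)$ is $C^1$ and tends to $\infty$ as $T\to0$.
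\item[(ii)] If $J'(T)>0$, the splay state has a real multiplier larger than one and is not Lyapunov stable.
\item[(iii)] Suppose that $J'(T)<0$ and the state is not resonant. Then there is $\rho<1$ such that the only multipliers with $|z|\ge\rho$ are the simple multipliers $e^{2\pi il/N}$, $2\le l\le N-2$. The state is Lyapunov stable. For every history with $\delta$ small there is an $N$-periodic solution $(T^\infty_n)$ such that
\begin{equation}\label{conv}
|T_n-T|\le K\delta,\qquad |T_n-T_n^\infty|\le K\delta\rho^n\qquad(n\ge0).
\end{equation}
For $N\ge4$ the periodic solutions near the splay state form a continuous family with $N-3$ parameters. For $N=2,3$ the limit is the splay state itself.
\end{enumerate}
\end{theorem}

By (i), the fastest splay state at a given coupling has $J'(T)\le0$. The critical values of a $C^1$ function of one variable have measure zero, and only countably many $T$ are resonant. Hence the fastest splay state is stable for almost every coupling at which it exists. For step pulses we can say more.

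\begin{theorem}\label{t:step}
Let $h$ be a step pulse of any duration $T_s>0$, and let $N\ge3$. Then $J(T)$ has exactly one critical point $T_c$. It decreases from $\infty$ to $J_c=J(T_c)$ and then increases to $J_\infty=1+\kappa^2$, where $\kappa\in(0,\pi/T_s)$ solves $\kappa\tan(\kappa T_s/2)=1$. Consequently:
\begin{enumerate}
\item[(i)] There is no splay state for $J<J_c$. There are two for $J_c<J<J_\infty$, and there is one for $J=J_c$ and for $J\ge J_\infty$.
\item[(ii)] Every splay state with $T<T_c$, resonant or not, is Lyapunov stable and satisfies \eqref{conv}. Every splay state with $T>T_c$ is unstable.
\item[(iii)] The unstable branch contains states with overlapping pulses ($T<T_s$) if and only if $NT_s>\pi$.
\end{enumerate}
\end{theorem}

In \cite{dktg} unstable splay states were seen only without overlaps. Part (iii) confirms this for the short pulses used there and shows that it fails for longer ones. Finally, the slope condition can often be checked without knowing the pulse.

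\begin{proposition}\label{p:univ}
Let $r_0=\cos^2(\pi/2N)/\cosh^2(T/2)$. If $r_0(2r_0-1)>(NT/\pi)^2$, then $J'(T)<0$ for every admissible $h$. This holds whenever $N\ge3$ and $\nu\ge2/\pi$.
\end{proposition}

As $N\to\infty$ the condition becomes $\nu>1/\pi$, which is exactly the upper branch of the mean-field solutions \cite{hansel,dktg}.

\section{Event-driven map}\label{s:map}

\subsection{Spike times and cross-ratios}
The substitution $v_i=-\dot u_i/u_i$ turns \eqref{qif} into one linear equation shared by all the neurons,
\begin{equation}\label{hill}
\ddot u+q(t)u=0,\qquad q=I-1 .
\end{equation}
The spikes of neuron $i$ are the zeros of $u_i$. Let $\Gamma(t)\in\mathbb{R}^2$ be a pair of solutions with $\det(\Gamma,\dot\Gamma)=1$. Its polar angle $\phi$ increases, since $\dot\phi=|\Gamma|^{-2}$. Each neuron corresponds to a fixed line through the origin and fires when $\Gamma$ crosses that line. In particular, the neurons fire in a fixed cyclic order. Put
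\begin{equation}\label{D}
D(t,t')=\det\big(\Gamma(t),\Gamma(t')\big)=|\Gamma(t)|\,|\Gamma(t')|\sin\big(\phi(t')-\phi(t)\big).
\end{equation}
Then $D(t,\cdot)$ is the solution of \eqref{hill} that vanishes at $t$ with slope one. If $\tilde D$ belongs to another coefficient $\tilde q$, variation of constants gives
\begin{equation}\label{voc}
\tilde D(t,t')-D(t,t')=-\int_t^{t'}\tilde D(t,r)\,D(r,t')\,\big(\tilde q(r)-q(r)\big)\,dr .
\end{equation}

Write $\bx_n=(T_n,T_{n-1},\dots)$. For $n\ge1$, the time $t_n$ is the first zero of $D(t_{n-N},\cdot)$ after $t_{n-N}$. The event-driven map $\bx_{n-1}\mapsto\bx_n$ is therefore given implicitly by
\begin{equation}\label{rule}
\Lambda(\bx_n):=D(t_{n-N},t_n)=0\qquad(n\ge1).
\end{equation}
For $N\ge3$ we also use the cross-ratio of four consecutive lines,
\begin{equation}\label{chi}
\chi(\bx_n):=\frac{D(t_{n-3},t_{n-1})\,D(t_{n-2},t_n)}{D(t_{n-3},t_{n-2})\,D(t_{n-1},t_n)} .
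\end{equation}
It is unchanged when the four vectors $\Gamma(t_m)$ are rescaled. By \eqref{rule}, $\Gamma(t_m)$ is parallel to $\Gamma(t_{m-N})$ for $m\ge1$. Hence
\begin{equation}\label{per}
\chi(\bx_n)=\chi(\bx_{n-N})\qquad(n\ge4).
\end{equation}
This is the Watanabe--Strogatz conservation law, expressed in terms of spike times. It says that the NISIs obey a recursion forced by an $N$-periodic sequence.

\subsection{Splay state}
Take $t_n=nT$, so that $q$ is $T$-periodic, and let $u=D(0,\cdot)$. A splay state exists if and only if the first positive zero of $u$ is $NT$. By Sturm comparison this zero is strictly decreasing in $J$ where it is finite. It depends continuously on $J$, is infinite for small $J$, and tends to $0$ as $J\to\infty$. So there is a unique $J(T)$.

By Appendix~\ref{a:rem}, $D(0,NT)$ is a $C^1$ function of $(T,J)$. At a splay state $D(r,NT)=u(r)$, and \eqref{voc} gives
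\begin{equation}\label{dJ}
\partial_JD(0,NT)=-\frac1J\int_0^{NT}u^2I\,dt<0 .
\end{equation}
Thus $J(T)$ is $C^1$. Sturm comparison also gives $\pi^2/(NT)^2\le\sup I\le J(1+T^{-1}\int h)$, so $J(T)\to\infty$ as $T\to0$. This proves Theorem~\ref{t:main}(i).

Let $\Delta$ be half the trace of the monodromy matrix of \eqref{hill} over one period $T$. Every solution satisfies $u(t+T)+u(t-T)=2\Delta\,u(t)$. Therefore $u(jT)=u(T)U_{j-1}(\Delta)$, where $U_j$ is the Chebyshev polynomial of the second kind. At a splay state these values are positive for $0<j<N$ and vanish for $j=N$, which forces
\begin{equation}\label{Delta}
\Delta=C:=\cos\alpha,\qquad \alpha:=\pi/N .
\end{equation}
The monodromy is then conjugate to a rotation, and we can choose $\Gamma$ so that $|\Gamma|$ is $T$-periodic and $\phi(t+T)=\phi(t)+\alpha$. Put $w=|\Gamma(0)|$.

For $t\ge0$ write $t=kT+\theta$, with $k$ an integer and $0\le\theta<T$, and define
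\begin{equation}\label{abW}
a=D(0,\theta)\ge0,\qquad b=D(\theta,T)>0,\qquad W=a^2+b^2+2Cab .
\end{equation}
We regard $k,a,b,W$ as functions of $t$. Note that $a=0$ only if $\theta=0$. From $D(0,T)\Gamma(\theta)=b\,\Gamma(0)+a\,\Gamma(T)$ we get $W=w^2\sin^2\!\alpha\,|\Gamma|^2$. Since $\frac{d}{dt}|\dot\Gamma|^2=-q\frac{d}{dt}|\Gamma|^2$, periodicity gives $0=\int_0^Tq\dot W\,dt=J\int_0^\infty h\dot W\,dt$. This is the identity
\begin{equation}\label{transl}
\int W\,d\mu=W(0).
\end{equation}

\section{Linear Stability Analysis}\label{s:lin}

\subsection{Linearized Poincar\'e map}
Fix a splay state and write $\bT=(T,T,\dots)$. Distances between sequences are taken in the supremum norm. The following lemma, proved in Appendix~\ref{a:rem}, shows that the jumps of $h$ do not prevent linearization.

\begin{lemma}\label{l:rem}
Let $\Psi$ be $\Lambda$, or $\chi$ if $N\ge3$. There are $\rho_0<1$ and numbers $\psi_j=O(\rho_0^j)$ with the following property. For each $\epsilon>0$ there is $\delta_1>0$ such that
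\[
\Big|\Psi(\bx)-\Psi(\bx')-\sum_{j\ge0}\psi_j(x_j-x_j')\Big|\le\epsilon\sum_{j\ge0}\rho_0^j\,|x_j-x_j'|
\]
whenever $\bx=(x_0,x_1,\dots)$ and $\bx'$ are within $\delta_1$ of $\bT$.
\end{lemma}

We call $\hat\Psi(z)=\sum_j\psi_jz^{-j}$, $|z|>\rho_0$, the {\it symbol} of $\Psi$. By \eqref{rule}, the Floquet multipliers in this region are the zeros of $\hat\Lambda$. To express the symbols, set
\begin{gather}
S_k(z)=(1+z^{-1})\sum_{j=0}^{k-1}z^{-j},\qquad \Pi(z)=z^2-2z\cos2\alpha+1,\notag\\
R_t(z)=a^2S_{k+1}(z)+b^2S_k(z)+2Cab\,\big(S_k(z)+z^{-k}\big),\label{R}\\
Q(z)=J\int R_t(z)\,\mu(dt),\qquad F(z)=z+z^{-1}-2\cos2\alpha-Q(z).\label{F}
\end{gather}
The function $Q$ is a power series in $z^{-1}$ with nonnegative coefficients. It converges for $|z|>e^{-\lambda T}$.

\begin{proposition}\label{p:symb}
The symbols are
\begin{equation}\label{symb}
\hat\Lambda(z)=-\frac{z^N-1}{(z-1)\Pi(z)}\,z^{2-N}F(z),\qquad
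\hat\chi(z)=-\frac{2\cot\alpha}{w^2}\,\frac{F(z)}{z}.
\end{equation}
Moreover, $J'(T)$ and $F(1)$ have opposite signs and vanish together.
\end{proposition}

\begin{proof}
By analyticity it suffices to take $z>1$ real. Shift the spike times in the direction $\xi_m=z^m$, so that $\delta T_n=z^n(1-z^{-1})$. The variation of $q$ is the measure $\delta q=-J\sum_m\xi_m\,dh(\cdot-mT)$.

Keep $\Gamma$ and $\dot\Gamma$ fixed at an early time $t_*$ at which no pulse jumps. Then $\delta\Gamma(t)=-\int_{t_*}^tD(r,t)\Gamma(r)\,\delta q(dr)$. The angle $\phi(t_n)$ therefore changes by $\eta_n/w^2$, where
\[
\eta_n=\xi_n+\int_{t_*}^{nT}D(nT,r)^2\,\delta q(dr).
\]
Differentiating \eqref{rule} and \eqref{chi} with the help of \eqref{D} gives
\begin{equation}\label{var}
\delta\Lambda=-(\eta_n-\eta_{n-N}),\qquad
\frac{\delta\chi}{4C^2}=-\frac{\eta_n-(1+2\cos2\alpha)(\eta_{n-1}-\eta_{n-2})-\eta_{n-3}}{w^2\sin2\alpha}.
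\end{equation}
The left sides do not depend on $t_*$, so we let $t_*\to-\infty$. Then $\eta_n=z^nE(z)$, where
\[
E(z)=1-J\int\big(Y(0)-Y(t)\big)\mu(dt),\qquad Y(t)=z^{-k}\sum_{j\ge1}z^{-j}u(\theta-jT)^2 .
\]
The numbers $u(\theta-jT)^2$ satisfy the recurrence with characteristic polynomial $(z-1)\Pi(z)$. For $j=0,1,2$ they equal $a^2$, $b^2$, and $(a+2Cb)^2$. Hence
\[
(z-1)\Pi(z)\,Y(t)=z^{-k}\big[b^2z^2+(a^2+b^2+4Cab)z+a^2\big]=z(z+1)W(t)-z(z-1)R_t(z).
\]
The last equality follows from $(z-1)S_k=(z+1)(1-z^{-k})$. Now $R_0=0$, and the terms containing $W$ cancel in $E$ by \eqref{transl}. Thus $E=1-zQ/\Pi=zF/\Pi$, and \eqref{var} gives \eqref{symb}.

Finally, $\partial_TD(0,NT)=\hat\Lambda(1)=-NF(1)/(4\sin^2\alpha)$. Together with \eqref{dJ}, this proves the last claim.
\end{proof}

For $N\ge3$ the first factor of $\hat\Lambda$ is a polynomial with the simple roots $e^{2\pi il/N}$, $2\le l\le N-2$. For $N=2$ we have $C=0$, the function $F$ is divisible by $z+1$, and $\hat\Lambda=-F/(z(z+1))$. For step pulses, $k$ is the number $M$ of overlaps and $z^{M+1}F$ is a polynomial of degree $M+2$. This gives $N+M-1$ multipliers in all, as in \cite{dktg}.

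\subsection{Floquet multipliers}
If $F(1)<0$, then $F$ has a real zero larger than one, because $F(z)\to+\infty$ as $z\to+\infty$. The opposite case is the core of the paper.

\begin{proposition}\label{p:zeros}
Suppose that $F(1)>0$ and the splay state is not resonant. If $N\ge3$, then $F$ has no zero in $|z|\ge1$. If $N=2$, the same holds for $F(z)/(z+1)$.
\end{proposition}

We follow $F$ along the upper half of the unit circle. Let $z=e^{2i\gamma}$ with $0<\gamma\le\pi/2$, and put $c=\cos\gamma$. Then
\begin{equation}\label{circle}
F(z)=4(c^2-C^2)-Q(z),\qquad F(1)=4\sin^2\alpha-Q(1).
\end{equation}
Summing the geometric series in \eqref{R} gives
\[
i\sin\gamma\,R_t(z)=cW-c\,a^2e^{-2i(k+1)\gamma}-c\,b^2e^{-2ik\gamma}-2Cab\,e^{-i(2k+1)\gamma}.
\]
For a real number $d$ put $p_k=\sin(k\gamma+d)$. Multiply the last formula by $e^{-2id}$, take real parts, and use $\cos((2k+1)\gamma+2d)=c-2p_kp_{k+1}$. The result is
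\begin{equation}\label{ident}
\tfrac12\sin\gamma\,\big(\sin2d\,\re R_t-\cos2d\,\im R_t\big)=B_d-cW\sin^2d,
\end{equation}
where
\[
B_d=c\,p_{k+1}^2a^2+2C\,p_kp_{k+1}ab+c\,p_k^2b^2 .
\]
For $\gamma\le\alpha$ this quadratic form is nonnegative, and the choice $d=0$ gives the sign of $\im F$. For $\gamma>\alpha$ it is indefinite, and $\im F$ may have either sign. There we use the next lemma, proved in Appendix~\ref{a:ineq}.

\begin{lemma}\label{l:ineq}
Let $N\ge3$ and $\alpha<\gamma\le\pi/2$. Put $d=\gamma-\alpha$ and $\omega=(C^2-c^2)/\sin^2\alpha$. If $d\le\pi/4$, then for every $t\ge0$
\[
\sin2d\,\big(\re R_t(z)+\omega R_t(1)\big)-\cos2d\,\im R_t(z)\ge0 .
\]
\end{lemma}

{\em Proof of Proposition~\ref{p:zeros}}. Let $N\ge3$ first.

{\it The arc $0<\gamma\le\alpha$.} By \eqref{ident} with $d=0$,
\begin{equation}\label{imF}
\im F=\frac{2J}{\sin\gamma}\int B_0\,d\mu\ge0 .
\end{equation}
The form $B_0$ vanishes only if $p_{k+1}a=p_kb=0$. For $\gamma<\alpha$ this follows from $c>C$, and for $\gamma=\alpha$ from $\sin k\alpha\,\sin(k+1)\alpha\ge0$. Since $b>0$, we then have $p_k=0$, hence $p_{k+1}\ne0$ and $a=0$. So $t=kT$, $z^k=1$, and $R_t(z)=0$.

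It follows that if $\im F=0$ at some $\gamma<\alpha$, then $Q(z)=0$ and $F=4(c^2-C^2)>0$. If $\im F=0$ at $\gamma=\alpha$, then $\mu$ is concentrated on multiples of $NT$, which is excluded. Thus $F$ starts at $F(1)>0$, stays in the closed upper half-plane without vanishing, and ends in the open upper half-plane.

{\it The arc $\alpha<\gamma\le\pi/2$.} Suppose that $F(z)$ is real, so that $\im Q(z)=0$. We claim that $Q(z)\ge-\omega Q(1)$. If $d=\gamma-\alpha\le\pi/4$, this follows by integrating Lemma~\ref{l:ineq}. If $d>\pi/4$, then $\alpha<\pi/4$ and $\gamma>2\alpha$. So $\sin^2\gamma>2\sin^2\alpha$, that is, $\omega>1$, and the claim follows from $|Q(z)|\le Q(1)$. By \eqref{circle},
\[
F(z)=-4\omega\sin^2\alpha-Q(z)\le-\omega F(1)<0 .
\]
Thus $F$ avoids $[0,\infty)$ on this arc, and it ends at the negative number $F(-1)$.

The argument of $F$ therefore increases by $\pi$ along the upper half circle, and by $2\pi$ along the whole circle. Since $F$ is analytic in $|z|\ge1$ with a simple pole at infinity, the argument principle shows that it has no zero there.

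Now let $N=2$, so that $C=0$ and $\alpha=\pi/2$. Put $G=F/(2c)=e^{i\gamma}F/(z+1)$. For $0\le\gamma<\pi/2$ the first step shows that $G$ is nonzero and $\im G\ge0$. At $\gamma=\pi/2$ the number $G$ is purely imaginary, and \eqref{imF} gives
\[
\im G=J\int\big(p_{k+1}^2a^2+p_k^2b^2\big)\,d\mu .
\]
This is positive in the absence of resonance. So the argument of $G$ increases by $\pi/2$, and $F/(z+1)$ has winding number zero. As it tends to one at infinity, it has no zero in $|z|\ge1$.
\qquad\endproof

Propositions~\ref{p:symb} and~\ref{p:zeros} prove all the statements about multipliers in Theorem~\ref{t:main}.

\section{Branches of Splay States for Step Pulses}\label{s:step}
Let $h$ be a step pulse, let $N\ge3$, and write $MT\le T_s\le(M+1)T$. In each period, $q$ takes the two values $q_\pm$ during the times $\ell_\pm$, where
\[
q_+=(M+1)J-1,\quad \ell_+=T_s-MT,\qquad q_-=MJ-1,\quad \ell_-=(M+1)T-T_s .
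\]
Put $c_\pm=\cos(\sqrt{q_\pm}\,\ell_\pm)$ and $\beta_\pm=\sin(\sqrt{q_\pm}\,\ell_\pm)/\sqrt{q_\pm}$, which are entire functions of $q_\pm$ and $\ell_\pm$. Multiplying the two transfer matrices gives
\begin{equation}\label{kp}
\Delta=c_+c_--\tfrac12(q_++q_-)\beta_+\beta_- .
\end{equation}
With $\partial_\pm=\partial/\partial\ell_\pm$ one finds
\[
\partial_\pm^2\Delta=-q_\pm\Delta,\qquad
\partial_+\partial_-\Delta=-\tfrac12(q_++q_-)\Delta-\tfrac14J^2\beta_+\beta_- .
\]
At fixed $J$ we have $\partial_T=-M\partial_++(M+1)\partial_-$. Since $Mq_+-(M+1)q_-=1$, we obtain the identity
\begin{equation}\label{convex}
\partial_T^2\Delta=\Delta+\tfrac12M(M+1)J^2\beta_+\beta_- .
\end{equation}

At a splay state $\Delta=C>0$, $\beta_+=D(0,\ell_+)\ge0$, and $\beta_-=D(\ell_+,T)\ge0$. So $\partial_T^2\Delta>0$. Also $\partial_J\Delta<0$, by \eqref{dJ}, the formula $D(0,NT)=u(T)U_{N-1}(\Delta)$, and $U_{N-1}'(C)>0$. At a critical point of $J(T)$, therefore,
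\[
J''(T)=-\partial_T^2\Delta/\partial_J\Delta>0 .
\]
If $T_s/T$ is an integer, this holds for both one-sided derivatives. Every critical point is thus a strict local minimum, so there is at most one.

For $T>T_s$ we have $M=0$. Write $J=1+\kappa^2$. Then $0<\kappa<\pi/T_s$, because the neurons fire and $u>0$ on $(0,T_s]$. Formula \eqref{kp} becomes
\begin{equation}\label{Apm}
\Delta=A_+e^{T-T_s}+A_-e^{T_s-T},\qquad 2A_\pm=\cos\kappa T_s\pm\frac{1-\kappa^2}{2\kappa}\sin\kappa T_s ,
\end{equation}
and $A_\pm$ are bounded. Along the branch $\Delta=C$, so $\partial_T\Delta\to C>0$ and $A_+\to0$ as $T\to\infty$. The first limit shows that $J'(T)>0$ for large $T$. As $J(T)\to\infty$ for $T\to0$, the critical point $T_c$ exists. The second limit identifies $J_\infty$, since
\[
2A_+=\Big(\cos\frac{\kappa T_s}2-\kappa\sin\frac{\kappa T_s}2\Big)\Big(\cos\frac{\kappa T_s}2+\frac1\kappa\sin\frac{\kappa T_s}2\Big)
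\]
and the second factor is bounded away from zero. This proves the description of $J(T)$ in Theorem~\ref{t:step}, and with it part (i).

When $T_s=MT$, the current has the constant value $\bar I=MJ=1+\pi^2/(NT)^2$. Then $a=0$, $b^2=\sin^2\alpha/(\bar I-1)$, and $Q(1)=2\bar Ib^2$, so that
\begin{equation}\label{const}
F(1)=2\sin^2\alpha\;\frac{\bar I-2}{\bar I-1}.
\end{equation}
Taking $M=1$, we see that $T_c<T_s$ if and only if $NT_s>\pi$. This is part (iii).

The restriction $N\ge3$ is needed. For $N=2$, $J=2$, and $T_s=\pi/2$, both $A_\pm$ vanish, and there is a splay state for every $T\ge T_s$.

\section{Continuous Family of Periodic Solutions}\label{s:family}
We now return to the nonlinear dynamics. The zero of $u$ at $NT$ is simple. So if $\bx_{n-1}$ is close to $\bT$, the next spike exists and $T_n$ is close to $T$. Since $\hat\Lambda(\infty)=-1$, Lemma~\ref{l:rem} then gives
\begin{equation}\label{onestep}
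|T_n-T|\le K\|\bx_{n-1}-\bT\| .
\end{equation}
For a sequence $y$ and a number $\varrho>0$ write $\|y\|_\varrho=\sup_n\varrho^{-n}|y_n|$.

\begin{lemma}\label{l:inv}
Let $\Psi$ be as in Lemma~\ref{l:rem}, let $\varrho>\rho_0$, and suppose that $\hat\Psi\ne0$ on $|z|=\varrho$. There are $K$ and $\delta_1$ such that
\[
\|T_n-T_n'\|_\varrho\le K\,\|\Psi(\bx_n)-\Psi(\bx_n')\|_\varrho
\]
for all sequences $(T_n)_{n\in\mathbb{Z}}$, $(T_n')_{n\in\mathbb{Z}}$ within $\delta_1$ of $T$ for which the left side is finite. If $\hat\Psi\ne0$ for $\varrho\le|z|\le\infty$, the same holds for sequences indexed by $n\le n_0$, uniformly in $n_0$.
\end{lemma}

\begin{proof}
Near $|z|=\varrho$ expand $1/\hat\Psi=\sum_jg_jz^{-j}$, so that $\sum_j|g_j|\varrho^{-j}<\infty$. Convolution with $g$ is bounded in $\|\cdot\|_\varrho$ and inverts convolution with $\psi$. Put $y_n=T_n-T_n'$. By Lemma~\ref{l:rem},
\[
\Psi(\bx_n)-\Psi(\bx_n')=(\psi*y)_n+r_n,\qquad \|r\|_\varrho\le\epsilon\,(1-\rho_0/\varrho)^{-1}\|y\|_\varrho .
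\]
Convolve with $g$ and absorb the remainder by taking $\epsilon$ small. In the second case $g_j=0$ for $j<0$, so only indices $n\le n_0$ are used.
\end{proof}

\subsection{The stable branch}
Assume the hypotheses of Theorem~\ref{t:main}(iii). Take $\Psi=\chi$ if $N\ge3$ and $\Psi=\Lambda$ if $N=2$, and write $\Psi_n=\Psi(\bx_n)$. In both cases $\Psi_n=\Psi_{n-N}$ for $n\ge4$, by \eqref{per} or \eqref{rule}. By Propositions~\ref{p:symb} and~\ref{p:zeros}, there is $\rho\in(\rho_0,1)$ such that $\hat\Psi\ne0$ for $\rho\le|z|\le\infty$.

\paragraph*{Lyapunov stability}
By \eqref{onestep} and Lemma~\ref{l:rem}, $|\Psi_n-\Psi(\bT)|\le K\delta$ for $n\le3$. By periodicity this bound persists as long as the solution exists. Suppose that the NISIs are within $\delta_1$ of $T$ up to the index $n_0$. Lemma~\ref{l:inv} with $\varrho=1$ and $T_n'\equiv T$ gives $|T_n-T|\le K\delta$ for $n\le n_0$, with $K$ independent of $n_0$. If $\delta$ is small, \eqref{onestep} shows that $T_{n_0+1}$ exists and is again within $\delta_1$ of $T$. By induction, the first bound in \eqref{conv} holds for all $n$.

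\paragraph*{Convergence}
Apply Lemma~\ref{l:inv} on half-lines, with $\varrho=\rho$ and $T_n'=T_{n-N}$. The difference $\Psi_n-\Psi_{n-N}$ is $O(\delta)$ for $n\le3$ and zero afterwards. Hence
\[
|T_n-T_{n-N}|\le K\delta\rho^n .
\]
The limits $T_n^\infty=\lim_{j\to\infty}T_{n+jN}$ therefore exist, are $N$-periodic, and satisfy the second bound in \eqref{conv}. By Lemma~\ref{l:rem} we may pass to the limit in \eqref{rule}, so $(T_n^\infty)$ is a solution.

\paragraph*{The family}
The limit has the same periodic sequence $(\Psi_n)$ as the solution that approaches it. By Lemma~\ref{l:inv} with $\varrho=1$, a periodic solution near $\bT$ is determined by this sequence and depends on it in a Lipschitz way. For $N=2,3$ the sequence equals $\Psi(\bT)$ identically, so the limit is the splay state. For $N\ge4$ it encodes the configuration of the $N$ lines up to projective equivalence, which has $N-3$ parameters. Every configuration near the equally spaced one occurs, because the lines can be moved independently by perturbing the initial potentials. This completes the proof of Theorem~\ref{t:main}(iii).

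\subsection{The unstable branch}
Let $J'(T)>0$, and let $z_*>1$ be a real zero of $\hat\Lambda$. Choose $\varrho\in(1,z_*)$ with $\hat\Lambda\ne0$ on $|z|=\varrho$. Take the history with $T_n=T$ for $n<0$ and $T_0=T+\delta$. Then $\Lambda(\bx_n)=0$ for $n\ne0$, while $\Lambda(\bx_0)=-\delta+o(\delta)$.

Suppose that the splay state is stable, and fix $\epsilon>0$. For small $\delta$ the sequence $y_n=T_n-T$ remains so small that Lemmas~\ref{l:rem} and~\ref{l:inv} apply. They give $\|y\|_\varrho\le K\delta$ and
\[
\Lambda(\bx_n)=(\psi*y)_n+r_n,\qquad |r_n|\le K\epsilon\delta\varrho^n ,
\]
where $K$ does not depend on $\epsilon$, and $y_n=r_n=0$ for $n<0$. Multiply by $z_*^{-n}$ and sum over $n$. The convolution contributes $\hat\Lambda(z_*)\sum_ny_nz_*^{-n}=0$. Hence $|\Lambda(\bx_0)|\le K\epsilon\delta$, which is false for small $\epsilon$. This proves Theorem~\ref{t:main}(ii).

\subsection{Resonant step pulses}
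To finish the proof of Theorem~\ref{t:step}(ii), let $T<T_c$ and $T_s=jNT$ with $j$ a positive integer. The splay current is the constant $\bar I=jNJ$, and $\bar I>2$ by \eqref{const}. Put $\kappa=\sqrt{\bar I-1}=\pi/(NT)$. For a nearby solution let $e_n=t_n-t_{n-N}-NT$.

Pair the onset of pulse $m$ with the end of pulse $m-jN$. This gives
\[
I(t)-\bar I=J\sum_m\big(\mathbf{1}_{t\ge t_m}-\mathbf{1}_{t\ge t_{m-jN}+T_s}\big).
\]
The $m$th term is supported on an interval with endpoint $t_m$ and length $|e_m+e_{m-N}+\dots+e_{m-(j-1)N}|$. Only the terms with $n-N\le m\le n$ matter on $(t_{n-N},t_n)$. For $n\ge1$, comparison with the constant current through \eqref{voc} yields
\[
\frac{\sin\kappa e_n}{\kappa}=-\int_{t_{n-N}}^{t_n}D(t_{n-N},r)\,\frac{\sin\kappa(t_n-r)}{\kappa}\,\big(I(r)-\bar I\big)\,dr .
\]
On the $m$th interval, the product of the first two factors of the integrand is $\kappa^{-2}\sin^2((n-m)\alpha)+o(1)$. Here $o(1)$ tends to zero as $\bx_n\to\bT$. These squared sines add up to $N/2$, so
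\[
|e_n|\le\Big(\frac{\bar I}{2(\bar I-1)}+o(1)\Big)\max_{n-jN\le m\le n}|e_m| .
\]
The factor is less than one near $\bT$, since $\bar I>2$. Hence $|e_n|\le K\delta\rho^n$ for some $\rho<1$, as long as the solution stays near $\bT$. Because $T_n-T_{n-N}=e_n-e_{n-1}$, summation gives $|T_n-T|\le K\delta$. The same induction as above extends this to all $n$, and \eqref{conv} follows.

\section{Conclusions}\label{s:concl}
For nonincreasing excitatory pulses, the stability of a nonresonant splay state of a finite QIF network can be read from the curve of firing rate against coupling. For step pulses and $N\ge3$ this curve has a single fold, and a Lyapunov stable splay state exists for every $J>J_c$, however many pulses overlap. The periodicity of the neighboring states has a simple cause. The NISIs obey a stable recursion, and the conserved cross-ratios force it with period $N$.

Our stability results are local, so the separatrix between sustained firing and rest, the fourth question of \cite{dktg}, remains open. We have not decided stability at points where $J'(T)=0$, nor at resonances on a rising branch except for the step pulses of Theorem~\ref{t:step}. The monotonicity of $h$ is used in an essential way, through $\mu\ge0$. Pulses with a delay or a finite rise time are therefore not covered, and neither are $\delta$-pulses.

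\appendix

\section{Differentiability of the event-driven map}\label{a:rem}
We prove Lemma~\ref{l:rem}. It suffices to treat $D(t_i,t_l)$ for $-N\le i<l\le0$, since $\Lambda$ is of this form and $\chi$ is a smooth function of four such quantities near $\bT$. Place the last spike at $0$, so that $t_{-m}=-(x_0+\dots+x_{m-1})$. Denote the quantities belonging to $\bx'$ by a tilde, and assume $\delta_1\le T/2$.

The function $D$ is $C^1$ in its two arguments. The mean value theorem therefore writes the effect of moving the endpoints as a combination of $\tilde t_i-t_i$ and $\tilde t_l-t_l$. The effect of changing the current is given by \eqref{voc}. Its kernel
\[
H(r)=\tilde D(t_i,r)\,D(r,t_l)\,\mathbf{1}_{t_i<r<t_l}
\]
is continuous on $\mathbb{R}$, since it vanishes at both endpoints. Fubini's theorem gives
\[
-\int H(r)\big[h(r-\tilde t_m)-h(r-t_m)\big]dr=\int_{t_m}^{\tilde t_m}\!\!\int H(y+r)\,dh(r)\,dy .
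\]
Altogether,
\[
\tilde D(\tilde t_i,\tilde t_l)-D(t_i,t_l)=\sum_{m\ge1}L_m\,(\tilde t_{-m}-t_{-m}).
\]
Apart from the two endpoint terms, $L_m$ is the average of $J\int H(y+r)\,dh(r)$ over $y$ between $t_{-m}$ and $\tilde t_{-m}$. Both of these times are at most $-mT/2$. The tail bound on $\mu$ then gives $|L_m|\le Ke^{-\lambda mT/2}$.

As $\delta_1\to0$, both currents converge to the splay current in $L^1$ on bounded intervals. So $H$ and the first derivatives of $D$ converge uniformly on compact sets. Each $L_m$ therefore converges to a limit, uniformly in $\bx$ and $\bx'$. The coefficient of $x_j-x_j'$ is $\sum_{m>j}L_m$. It is $O(e^{-\lambda jT/2})$ and converges for each $j$. The lemma follows with any $\rho_0\in(e^{-\lambda T/2},1)$.

This argument applies at every equally spaced spike train, and its coefficients depend continuously on $(T,J)$. The derivative with respect to $J$ is given directly by \eqref{voc}. Hence $D(0,NT)$ is $C^1$ in $(T,J)$, as used in \S\ref{s:map}.

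\section{An inequality on the unit circle}\label{a:ineq}
We prove Lemma~\ref{l:ineq}. Here $0\le c<C$, $C\ge1/2$, and $0<d\le\pi/4$. Put $\sigma=\omega\sin\gamma\,\sin2d$. Since $S_k(1)=2k$, identity \eqref{ident} shows that the claim is equivalent to
\begin{equation}\label{goal}
B_d+\sigma\big[(k+1)a^2+(2k+1)Cab+kb^2\big]-cW\sin^2d\ge0 .
\end{equation}

If $k=0$, then $p_1=\sin(\gamma+d)\ge\sin d=p_0$, because $d\le\gamma+d\le\pi-d$. Hence $B_d\ge cW\sin^2d$, and \eqref{goal} holds.

Let $k\ge1$. We have $C^2-c^2=\sin d\,\sin(\gamma+\alpha)$, $\sin(\gamma+\alpha)\ge2c\sin\alpha$, and $\sin\gamma\ge\sin\alpha$. Therefore $\omega\sin\gamma\ge2c\sin d$, and
\[
\sigma\ge4c\sin^2d\,\cos d\ge\tfrac83\,c\sin^2d .
\]
Since $(k+\frac58)(k-\frac38)\ge k^2$, the terms of \eqref{goal} other than $B_d$ add up to at least
\begin{equation}\label{lower}
\sigma\big[(k+\tfrac58)a^2+(2k+\tfrac14)Cab+(k-\tfrac38)b^2\big]\ge2k(1+C)\,\sigma\,ab .
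\end{equation}
If $p_kp_{k+1}\ge0$, then $B_d\ge0$ and we are done. Otherwise $B_d\ge-2(C-c)|p_kp_{k+1}|\,ab$. Because $C\ge1/2$,
\[
(1+C)\sigma=(C-c)\,\frac{C+c}{1-C}\,\sin\gamma\,\sin2d\ge(C-c)\sin\gamma\,\sin2d .
\]
In view of \eqref{lower}, it remains to show that
\begin{equation}\label{last}
|p_kp_{k+1}|\le k\sin\gamma\,\sin2d\qquad\text{when }p_kp_{k+1}<0 .
\end{equation}

In this case there is an integer $l\ge1$ with $k\gamma+d<l\pi<(k+1)\gamma+d$. Put $y=(k+1)\gamma+d-l\pi$, which lies in $(0,\gamma)$. Then
\[
|p_kp_{k+1}|=\sin(\gamma-y)\sin y\le\sin\gamma\,\sin y .
\]
We now use that $\pi/\alpha=N$ is an integer. From $k\alpha<l\pi=lN\alpha$ we get $(k+1)\alpha\le l\pi$, and hence $y\le(k+2)d$. For $k\ge2$ this gives $y\le2kd$. For $k=1$ we have directly $y\le2\gamma+d-\pi\le d$. In both cases $y/k\le2d\le\pi/2$, so
\[
\sin y\le k\sin(y/k)\le k\sin2d .
\]
This proves \eqref{last} and the lemma.

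\section{A bound independent of the pulse shape}\label{a:univ}
We prove Proposition~\ref{p:univ}. Rescale time by $t=Tx$, so that the spikes occur at the integers and the coefficient in \eqref{hill} becomes $T^2q(Tx)$. Differentiate with respect to $T$ as in Appendix~\ref{a:rem}, and use $\sum_{j=0}^{N-1}u(t+jT)^2=\frac12Nw^2|\Gamma(t)|^2$. This shows that $-\partial_TD(0,NT)$, and hence $F(1)$, is a positive multiple of
\[
2X-J\int t\,|\Gamma(t)|^2\mu(dt),\qquad X=\int_0^Tq|\Gamma|^2dt=\int_0^T|\dot\Gamma|^2dt .
\]
Let $Z=\int_0^T|\Gamma|^2dt$ and $r=\min|\Gamma|^2/\max|\Gamma|^2$. Since $\int t\,\mu(dt)=\int h\,dt$,
\[
J\int t\,|\Gamma|^2d\mu\le\frac Jr\int_0^\infty h|\Gamma|^2dt=\frac{X+Z}{r}.
\]
So $F(1)>0$ whenever $(2r-1)X>Z$. From $|\dot\Gamma|\ge|\Gamma|\dot\phi$ and $\int_0^T\dot\phi\,dt=\alpha$ we get $X/Z\ge r\alpha^2/T^2$. It is therefore enough that $r(2r-1)>(NT/\pi)^2$.

To bound $r$, let $|\Gamma|$ be maximal at $t'$. Let $f$ be the component of $\Gamma$ along the bisector of $\Gamma(t')$ and $\Gamma(t'+T)$. On $[t',t'+T]$ it is a positive solution of \eqref{hill}, so $\ddot f\le f$. At both endpoints it equals $|\Gamma(t')|\cos(\alpha/2)$. The maximum principle gives
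\[
|\Gamma|\ge f\ge|\Gamma(t')|\,\frac{\cos(\alpha/2)}{\cosh(T/2)},
\]
so $r\ge r_0$. Finally, if $N\ge3$ and $NT\le\pi/2$, then $r_0\ge\frac34\cosh^{-2}(\pi/12)>0.7$. Hence $r_0(2r_0-1)>0.28>\frac14\ge(NT/\pi)^2$.

\end{document}
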